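# A short proof of Drinfeld's theorem on ℓ-adic companions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short deduction of the existence of ℓ-adic companions on smooth schemes over a finite field from Lafforgue's theorem for curves. A family of curves through one fixed point produces finite étale covers of the whole variety on which the traces are trivial modulo $\ell^n$. The companion is then a limit of companions on curves. The proof uses no induction on the dimension, no Hilbert irreducibility or Lefschetz theorem, and no local analysis of ramification along divisors.

## 1. Introduction

Write $F_x$ for the geometric Frobenius at a closed point $x$.

**Theorem 1** (Drinfeld [Dr, Theorem 1.1]). *Let $X$ be a smooth scheme over $\mathbb F_p$, let $E$ be a number field, and let $\lambda,\lambda'$ be finite places of $E$ prime to $p$. Let $\mathcal E$ be a lisse $\overline E_{\lambda'}$-sheaf on $X$. Suppose that for every closed point $x$ the polynomial $P_x(t)=\det(1-tF_x,\mathcal E)$ has coefficients in $E$ and its roots are $\lambda$-adic units. Then there is a lisse $\overline E_\lambda$-sheaf on $X$ with the same polynomials $P_x$.*

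### Previous proofs

The theorem is part of Deligne's conjecture [De, 1.2.10]. L. Lafforgue [La] proved it for curves. Drinfeld reduced the general case to curves by a method of Wiesend [Wi, KS]. With a simplification due to Kerz, the reduction has three steps.

1. By induction on the dimension, one builds a tower of covers of a single dense open $U\subset X$ that trivializes the $P_x$ modulo all powers of $\ell$. One shows that its Galois group is almost pro-$\ell$ [Dr, §3].
2. By Hilbert irreducibility, one finds curves whose fundamental groups surject onto this group. This gives a sheaf on $U$ [Dr, §4, Appendix A].
3. One extends the sheaf to $X$. This uses purity, a local study of ramification along divisors, and curves with prescribed tangent directions [Dr, §5].

Over $\mathbb F_p$, Hilbert irreducibility and the pro-$\ell$ property can be traded for a tame Lefschetz theorem, proved with Poonen's Bertini theorem [Dr, §2.6, Appendix C]. The induction and step 3 remain. See [Ca] for a survey and [Ke, Sh] for later adaptations of the method.

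### What is new

The theorem is Drinfeld's. Two arguments are new, to my knowledge, and they replace the three steps above.

* Instead of fibring an open subset of $X$ in curves, we use **a family of curves through one fixed point**. The traces are constant along the resulting section, so no induction is needed. The general curve meets any given divisor, so the covers we obtain are étale over **all** of $X$. This removes step 3, and also the need to control the covers for different powers of $\ell$ simultaneously (§4).
* We take **a limit of the monodromy groups of curves inside $\pi_1(X)\times \mathrm{GL}_r$**. No single curve needs to have large monodromy. This removes Hilbert irreducibility, the Lefschetz theorem and the pro-$\ell$ group theory (§5).

Some ideas are borrowed, and are proved again here. Lemma 2 corresponds to [Dr, §2.3], and Lemma 4 is Wiesend's use of tame specialization (see [KS, §4]). In §5, Jordan's lemma is used as in [KS, §1], and Clifford's theorem as in Kerz's argument [Dr, §4.1]. A different compactness argument appears in [Dr, §4.3].

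The proof of Theorem 1 is §§2–5. Section 6 is an optional complement.

### Results used

A *curve* is smooth, separated and connected. It lies over a finite field of characteristic $p$ unless stated otherwise. A *family of curves* is a smooth separated morphism of finite type whose fibres are geometrically connected of dimension one. The primes $\ell,\ell'$ differ from $p$.

Besides spreading out [EGA, §8 and 9.7.7], we use the following results.

**(L)** Let $\iota:\overline{\mathbb Q}_{\ell'}\to\overline{\mathbb Q}_\ell$ be a field isomorphism. Given an irreducible lisse $\overline{\mathbb Q}_{\ell'}$-sheaf on a curve, with determinant of finite order, there is a lisse $\overline{\mathbb Q}_\ell$-sheaf whose Frobenius polynomials are obtained by applying $\iota$ [La, Théorème VII.6]. Any lisse sheaf on a curve has determinant of finite order after a twist by some character $b^{\deg}$ [De, 1.3.4].

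**(Eu)** The $L$-function of a lisse sheaf of rank $r$ on a geometrically connected curve $C$ is a rational function of degree $\mathrm{Sw}-r\chi_c(C)$. Here $\chi_c$ is the geometric Euler characteristic, and $\mathrm{Sw}$ is the total Swan conductor, which vanishes exactly when the sheaf is tame. This is the trace formula combined with the Grothendieck–Ogg–Shafarevich formula [SGA5, X, XV].

**(Ch)** On a connected normal variety of positive dimension over a finite field, the Frobenius classes of the closed points of any dense open subset are dense in $\pi_1$ [Se, Theorem 7]. Applied to constant field extensions, this shows that for every $N$, a geometrically irreducible variety over a finite field has a closed point of degree $\equiv1 \pmod N$.

**(Gr)** Let $G$ be a finite group. A curve over an algebraically closed field has finitely many tame $G$-torsors up to isomorphism. Let $Z$ be the complement of finitely many disjoint sections in a proper family of curves over a strictly henselian noetherian local ring. Then every tame $G$-torsor on the closed fibre extends to a $G$-torsor on $Z$ that is tame on all geometric fibres [SGA1, XIII, 2.10 and 2.12].

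**(Pu)** A finite surjection from a normal irreducible variety to a smooth variety is étale if it is étale over every point of codimension at most one [SGA1, X, 3.1].

## 2. Reductions, and companions on curves

We may assume that $X$ is connected and that $\mathcal E$ has rank $r\ge1$.

We may also assume that $X$ is affine. Indeed, semisimple companions on the nonempty affine opens give representations of the absolute Galois group of the function field of $X$. These are all isomorphic by (Ch). Their common class is therefore unramified on all of $X$.

Let $K=E_\lambda$. Let $L$ be the compositum of the finitely many extensions of $K$ of degree $\le r$ in $\overline K$, and let $O$ be its ring of integers. For each closed point $x$, choose $M_x\in \mathrm{GL}_r(O)$ with $\det(1-tM_x)=P_x(t)$.

Let $y$ be a point of an $X$-scheme with values in a finite field $\kappa$, and let $x$ be its image in $X$. Put
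$$M_y=M_x^{[\kappa:\kappa(x)]},\qquad \tau(y)=\operatorname{tr}M_y .$$

**Lemma 2.**

*(i) For every curve $C\to X$ there is a continuous homomorphism $\rho_C:\pi_1(C)\to \mathrm{GL}_r(O)$ such that $\rho_C(F_y)$ and $M_y$ have the same characteristic polynomial for all finite-field points $y$ of $C$.*

*(ii) There is a connected finite étale cover $X'\to X$ such that $\rho_C$ is tame whenever $C\to X$ factors through $X'$.*

*Proof.* (i) Choose an $E$-isomorphism $\iota:\overline E_{\lambda'}\to\overline K$. Write each irreducible constituent of $\mathcal E|_C$ as $\mathcal E_0\otimes b^{\deg}$, with $\det\mathcal E_0$ of finite order. Taking determinants at one point shows that $\iota(b)$ is a unit. Apply (L) to each $\mathcal E_0$, twist by $\iota(b)^{\deg}$, add, and semisimplify. We get a semisimple $\rho:\pi_1(C)\to \mathrm{GL}_r(\overline K)$ with the required polynomials. Its traces lie in $K$ by (Ch).

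Let $A$ and $\overline A$ be the spans of the image of $\rho$ over $K$ and $\overline K$. Then $\overline A=\prod \mathrm{Mat}_{r_i}(\overline K)$. The form $\operatorname{tr}(ab)$ is nondegenerate on $\overline A$ and $K$-valued on $A$, so $\overline A=A\otimes_K\overline K$. Hence some $a\in A$ has distinct eigenvalues on $\bigoplus\overline K^{\,r_i}$.

These eigenvalues lie in $L$, because the characteristic polynomial of $a$ on $\overline K^{\,r}$ has coefficients in $K$. So the spectral projectors $e$ of $a$ lie in $A\otimes_KL$, and the modules $(A\otimes_KL)e$ are $L$-forms of the irreducible constituents of $\rho$. Thus $\rho$ is conjugate into $\mathrm{GL}_r(L)$ and, having compact image, into $\mathrm{GL}_r(O)$.

(ii) Let $X'$ trivialize the residual representation of a lattice in $\mathcal E$. On $X'$ the monodromy of $\mathcal E$ is pro-$\ell'$, where $\lambda'\mid\ell'$. So $\mathcal E$ is tame on every curve $C\to X'$. Since $\mathcal E|_C$ and $\rho_C$ have the same $L$-function, $\rho_C$ is tame by (Eu). ∎

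This proves the theorem for curves, and dimension zero is trivial. From now on $d=\dim X\ge2$.

## 3. Two lemmas on families of curves

**Lemma 3.** *Let $X$ be smooth, affine and geometrically connected of dimension $d\geq 2$ over a finite field $k$. Let $T\subset X$ be a nonempty finite reduced subscheme. There are a dense open subset $S$ of an affine space over $k$ and a subscheme $Z\subset X\times S$ containing $T\times S$ such that:*

*(a) $Z\to S$ is a family of curves;*

*(b) $Z^*=Z\setminus(T\times S)$ is open in a vector bundle over $X\setminus T$;*

*(c) for every dense open $S^\circ\subset S$, the image of $Z^*_{S^\circ}\to X$ contains every point of codimension one.*

*Proof.* Let $g_i$ be generators of the ideal of $T$, and let $u_j$ be generators of the $k$-algebra $\mathcal O(X)$, both finite in number. Let $V$ be the span of the $g_i$ and the $g_iu_j$. Since $u_j=g_iu_j/g_i$, the linear system $V$ embeds $X\setminus T$ in a projective space. Put
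$$\mathcal I=\{(x,f_1,\dots,f_{d-1})\in X\times V^{d-1}: f_1(x)=\dots=f_{d-1}(x)=0\}.$$
Over $X\setminus T$ this is a vector bundle. Let $\mathcal J\subset\mathcal I$ be the open set where $df_1,\dots,df_{d-1}$ are independent at $x$. By the Jacobian criterion, $\mathcal J\to V^{d-1}$ is smooth of relative dimension one.

At any geometric point $x$, the differentials of the members of $V$ vanishing at $x$ span the cotangent space. For $x$ in $T$ use the $g_i$, and otherwise use the $g_i\cdot(u_j-u_j(x))$. So $\mathcal J\to X$ is surjective, and $\mathcal J$ contains $T\times S$ for some dense open $S\subset V^{d-1}$. Put $Z=\mathcal J_S$. Then (b) holds.

The set $Z^*$ is dense in each fibre of $Z\to S$, so $Z_{\bar k}$ is irreducible by (b). The generic fibre of $Z_{\bar k}\to S_{\bar k}$ is therefore connected. It has a rational point coming from $T$, so it is geometrically connected. Shrinking $S$ gives (a).

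For (c), let $D\subset X\setminus T$ be an irreducible divisor. It has dimension $d-1$, so it meets the intersection of $d-1$ general hyperplanes. Thus the vector bundle $\mathcal I|_D$ dominates $V^{d-1}$. Its generic point therefore lies over $S^\circ$. This point also lies in the nonempty open subset $\mathcal J|_D$, and it maps to the generic point of $D$. ∎

**Lemma 4.** *Let $S$ be a smooth connected variety over $k$, let $Z\to S$ be a family of curves with a section $\sigma$, and let $G$ be a finite group. There are a dense open $S^\circ\subset S$, a connected finite étale cover $S'\to S^\circ$, and a finite étale cover $W\to Z_{S'}$ such that:*

*(a) $W\to S'$ is a family of curves with a section lifting $\sigma$;*

*(b) for every $s\in S'(\bar k)$, every tame $G$-torsor on $Z_s$ becomes trivial on $W_s$.*

*Proof.* Let $\Omega$ be an algebraic closure of $k(S)$. By (Gr), some connected finite étale cover $W_\Omega\to Z_\Omega$ trivializes all tame $G$-torsors. Étale covers are insensitive to purely inseparable extensions. So this cover, together with a point above $\sigma$, is defined over a finite *separable* extension of $k(S)$. Spreading out gives $S^\circ$, $S'$ and $W$ satisfying (a).

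Spread out the smooth compactification of $Z_\Omega$ as well. After shrinking $S^\circ$, we get a finite surjection $S''\to S'$, with $S''$ normal and $k(S'')\subset\Omega$, such that $Z_{S''}$ is the complement of disjoint sections in a proper family of curves.

To prove (b), lift $s$ to $S''$. Let $R$ be the strict henselization there, and embed its fraction field in $\Omega$ over $k(S'')$. Extend the given torsor to $Z_R$ by (Gr), and pull it back to $W_R$. The result is trivial on $W_\Omega$ by construction. It is trivial along the section because $R$ is strictly henselian.

The fundamental group of the generic fibre of $W_R$ is generated by $\pi_1(W_\Omega)$ and the image of the section. So the torsor is trivial on that fibre. It is then trivial on the normal scheme $W_R$, and hence on $W_s$. ∎

## 4. Trivializing the traces on a finite étale cover

**Proposition 5.** *For every nonzero ideal $\mathfrak a\subset O$, there are a connected finite étale cover $Y\to X$ and a dense open $Y^\circ\subset Y$ such that $\tau(y)\equiv r \pmod{\mathfrak a}$ for all finite-field points $y$ of $Y^\circ$.*

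*Proof.* Put $G=\mathrm{GL}_r(O/\mathfrak a)$. Congruences of traces and matrices are modulo $\mathfrak a$.

We may replace $X$ by any connected finite étale cover. By Lemma 2(ii), we may thus assume that all $\rho_C$ are tame. Choose a point $o$ of $X$ with values in a finite field $k$. After extending $k$ by degree $|G|$, we have $M_o\equiv1$. Replace $X$ by the component of $X\otimes k$ containing $o$, which is geometrically connected over $k$.

Apply Lemma 3 with $T=\{o\}$, and then Lemma 4 with the section $\{o\}\times S$. We obtain a smooth connected variety $W$ and maps
$$W\longrightarrow Z_{S^\circ}\longrightarrow X,$$
of which the first is finite étale and the second is dominant.

*Step 1: $\tau\equiv r$ on $W$.* Let $w\in W(\kappa)$ with $\kappa$ finite. Let $s\in S'(\kappa)$ be its image, and let $w_0\in W_s(\kappa)$ be the value of the section. By Lemma 4(b), the reduction of $\rho_{Z_s}$ is geometrically trivial on $W_s$. Its restriction to $\pi_1(W_s)$ therefore factors through $\operatorname{Gal}(\bar\kappa/\kappa)$, where $F_w$ and $F_{w_0}$ have the same image. Since $w_0$ lies over $o$,
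$$\tau(w)\equiv\tau(w_0)=\operatorname{tr}M_o^{[\kappa:k]}\equiv r .$$

Now let $Y$ be the normalization of $X$ in the algebraic closure of $k(X)$ in $k(W)$. It is finite over $X$. As $W$ is normal, $W\to X$ factors through $Y$.

*Step 2: $Y\to X$ is étale.* Put $Q=Z^*_{S^\circ}$, and let $W_Q$ be its preimage in $W$. By Lemma 3(b), $Y\times_XQ$ is a nonempty open subset of a vector bundle over an open subset of $Y$. So it is normal and irreducible. The connected finite étale cover $W_Q\to Q$ factors as
$$W_Q\longrightarrow Y\times_XQ\longrightarrow Q.$$
Both maps are finite, and they are surjective because the dimensions agree.

Thus $Y\times_XQ$ is the normalization of $Q$ in an intermediate field of an étale cover, and so is étale over $Q$. Since $Q\to X$ is flat, $Y\to X$ is étale over the image of $Q$. By Lemma 3(c) and (Pu), it is étale everywhere.

*Step 3: $\tau\equiv r$ on a dense open subset of $Y$.* Since $k(Y)$ is algebraically closed in $k(W)$, the generic fibre of $W\to Y$ is geometrically irreducible. So are all fibres over some dense open $Y^\circ$. Let $y\in Y^\circ(\kappa)$. By (Ch), the fibre over $y$ has a closed point $w$ of degree $m\equiv1\pmod{|G|}$ over $\kappa$. Then
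$$\tau(y)=\operatorname{tr}M_y\equiv\operatorname{tr}M_y^m=\tau(w)\equiv r. \qquad ∎$$

## 5. Proof of Theorem 1

Let $k$ be the field of constants of $X$. For large $n$, let $T_n$ be the nonempty finite set of closed points of degree $\le n$ over $k$. Apply Lemma 3 to $T_n$. By (Ch), the base $S$ has a closed point of degree $m_n\equiv1\pmod{n!}$. Let $C_n$ be the fibre over that point.

Each $x\in T_n$ has degree prime to $m_n$. So $C_n$ has a closed point $x_n$ above $x$ with $[\kappa(x_n):\kappa(x)]=m_n$.

Consider the compact group
$$\Pi=\pi_1(X)\times \mathrm{GL}_r(O).$$
After a choice of base points, the map $C_n\to X$ and the representation $\rho_{C_n}$ define a homomorphism $\pi_1(C_n)\to\Pi$. Let $\Gamma_n$ be its image. For $x\in T_n$, let $\gamma_{n,x}\in\Gamma_n$ be the image of a Frobenius element at $x_n$. For the other closed points put $\gamma_{n,x}=1$.

By Tychonoff's theorem, the sequence of families $(\gamma_{n,x})_x$ has a cluster point $(\gamma_x)_x$ in $\prod_x\Pi$. Since $m_n\to1$ in $\widehat{\mathbb Z}$, we have $F_x^{m_n}\to F_x$ and $M_x^{m_n}\to M_x$. Therefore
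$$\gamma_x=(\varphi_x,A_x),\quad\text{with $\varphi_x$ conjugate to $F_x$ and }\det(1-tA_x)=P_x(t).\tag{1}$$

Let $\Gamma\subset\Pi$ be the closed subgroup generated by the $\gamma_x$. An open set meeting $\Gamma$ contains a word in finitely many $\gamma_x$. It then contains the same word in the $\gamma_{n,x}$ for infinitely many $n$. Thus
$$\text{every open set meeting $\Gamma$ meets $\Gamma_n$ for infinitely many $n$.}\tag{2}$$

**The projection $\Gamma\to\pi_1(X)$ is surjective.** By (1) and (Ch), its image in any finite quotient of $\pi_1(X)$ meets every conjugacy class. A finite group is not the union of the conjugates of a proper subgroup (Jordan's lemma). So the image of $\Gamma$ is dense. It is also compact.

**Every $(1,A)\in\Gamma$ satisfies $\operatorname{tr}A=r$.** Fix $\mathfrak a\neq0$ and take $Y$ and $Y^\circ$ from Proposition 5. Let $H\subset\pi_1(X)$ be the open normal subgroup acting trivially on the geometric fibre of $Y$. Let $U\subset X$ be a dense open subset whose preimage lies in $Y^\circ$.

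For all large $n$ the image of $C_n$ meets $U$, because $T_n$ does. By (2), for some such $n$ the group $\Gamma_n$ meets the open set
$$H\times\{A'\in \mathrm{GL}_r(O):A'\equiv A \bmod\mathfrak a\}.$$
By (Ch) on $C_n$, this set contains the image of a Frobenius element at a closed point $c\in C_n$ lying over $U$. Since its first component lies in $H$, the map $c\to X$ lifts to $Y$, and hence to $Y^\circ$. So
$$\operatorname{tr}A\equiv\tau(c)\equiv r\pmod{\mathfrak a}.$$
As $\mathfrak a$ is arbitrary, $\operatorname{tr}A=r$.

**Conclusion.** Let $N$ be the kernel of $\Gamma\to\pi_1(X)$. Let $\rho$ be the semisimplification of the representation of $\Gamma$ on $L^r$ given by the second projection. Since $N$ is normal, $\rho|_N$ is semisimple by Clifford's theorem. Its character is the constant $r$, and $L$ has characteristic zero, so $\rho|_N$ is trivial.

Hence $\rho$ is a continuous representation of the compact group $\Gamma/N\cong\pi_1(X)$. By (1), $\det(1-t\rho(F_x))=P_x(t)$ for every closed point $x$. This proves Theorem 1. ∎

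## 6. Complement: tameness on an étale open suffices

After §2 we used only properties (i) and (ii) of Lemma 2. Drinfeld's auxiliary criterion [Dr, Theorem 2.5] allows any dominant étale $X'\to X$ in (ii). Our proof also gives this criterion for varieties over $\mathbb F_p$. We do not treat its mixed-characteristic case, which plays no role in Theorem 1.

**Theorem 6.** *Let $X$ be a smooth variety over $\mathbb F_p$, and let $O$ be the ring of integers of a finite extension $L/\mathbb Q_\ell$. Suppose that matrices $M_x\in \mathrm{GL}_r(O)$, indexed by the closed points, satisfy (i), and satisfy (ii) for some dominant étale $X'\to X$. Then the $\det(1-tM_x)$ are the Frobenius polynomials of a lisse $L$-sheaf on $X$.*

*Proof.* As before, take $X$ and $X'$ affine and connected, with $d\ge2$. Only the construction of $W$ in Proposition 5 changes. We need a finite étale cover $W\to Z_{S'}$ satisfying Lemma 4(a) whose geometric fibres trivialize the reductions of the $\rho_{Z_s}$.

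Choose $o$ to be the image of a point $o'\in X'(k)$, and pass to the components over $k$ containing these points. By Lemma 3(b), $Z'=Z\times_XX'$ is irreducible. It has a section over $S$, so it is a family of curves after shrinking $S$. The pullback of $\rho_{Z_s}$ to $Z'_s$ is tame, because tameness depends only on the semisimplification. So Lemma 4 gives a cover $W'\to Z'_{S'}$ whose geometric fibres trivialize the reductions of the $\rho_{Z_s}$.

Let $B$ be the normalization of $Z_\Omega$ in the Galois closure of the function field of $W'_\Omega$, and let $\Delta$ be its Galois group. Let $I\subset\Delta$ be generated by the elements with a fixed point on $B$. Then $W_\Omega=B/I$ is finite étale over $Z_\Omega$. As in Lemma 4, after shrinking $S^\circ$ and passing to a further étale cover $S'$, it spreads out to a cover $W$ satisfying (a).

Over a finite cover of $S'$, shrinking again, spread out $B$, its $\Delta$-action, its rational maps to $W'$ and $W$, and one fixed point for each generator of $I$. On every geometric fibre, $B_s\to Z_s$ is then a connected, possibly ramified, Galois cover with group $\Delta$. It dominates $W'_s$, we have $W_s=B_s/I$, and $I$ is generated by elements with fixed points on $B_s$.

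A $G$-torsor on $Z_s$ that is trivial on $W'_s$ is therefore given by a homomorphism $\Delta\to G$. As the torsor is unramified on $Z_s$, this homomorphism kills all stabilizers of points, and hence kills $I$. So the torsor is trivial on $W_s$, as required. ∎
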